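\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\w{\widetilde}
\def\uu{{\underline{u}}}
\def\ut{{\underline{t}}}
\def\1{\underline{1}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\D{{\mathcal D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{remark}
{\par\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}

\title{The Poincar\'e series of plane divisorial valuations determines
their resolution one blow-up at a time\footnote{Math. Subject Class.
14H20, 32S45, 13A18. Keywords: Poincar\'e series, divisorial valuations,
infinitely near points.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

In \cite{FAOM}, Campillo, Delgado and Gusein-Zade proved that the
combinatorial type of the minimal resolution of finitely many divisorial
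valuations on $\OO_{\C^2,0}$ can be recovered from their Poincar\'e
series. This is a counterpart of Yamamoto's theorem \cite{yamamoto} on
the Alexander polynomial of a plane curve singularity. Their proof starts
from the A'Campo type product formula for the series, obtained in
\cite{divisorial} by integration with respect to the Euler characteristic
and in \cite{DGN} by comparison with curves (for one valuation the series
had been computed in \cite{galindo}). They check that the factors of the
product do not cancel, describe each valuation through the generators of
its semigroup, find the intersection numbers of curvettes by an analysis
of three cases, and finish with the classification of plane curves up to
equisingularity. The extension to other valuations in \cite{collections}
is proved by reduction to this result. In \cite{hilbert}, the same
conclusion is drawn from the Hilbert function; the argument there relies
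on the known case of one valuation and on the theory of semigroups of
reducible curves.

Here we prove the theorem of \cite{FAOM} directly from the definition of
the Poincar\'e series. We carry out the blow-ups one by one and show that
the series always tells what happens next. At a double point of the
exceptional divisor no new information is needed. At a smooth point the
information is found at a single exponent, known in advance, and at the
exponent which follows it. The proof does not use the product formula,
Puiseux pairs, the structure of the semigroups or equisingularity theory.
It needs only the basic properties of blow-ups of a smooth surface, which
are recalled below.

Some of the ingredients have appeared before. The description of a
valuation by its successive centres is classical (see, e.g.,
\cite{spivakovsky}), and formula (\ref{coef}) below is standard. The
projection formula and its use to pass to pairs of valuations are taken
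from \cite{FAOM}; in \cite{collections} it is noted that this formula
does not depend on the product decomposition. Part~1 of Lemma~\ref{key}
is related to the result of \cite{DGN} that the graded piece of the
filtration at the value of a curvette of one of the valuations is
two-dimensional. Part~3 is a local form of the criterion for the
splitting point of two valuations in \cite{hilbert}, which comes from
the case of curves. All that we need of these facts is proved here.

\medskip

By a {\it modification\/} $\pi:(\X,\D)\to(\C^2,0)$ we mean a composition
of finitely many (at least one) point blow-ups over the origin. The
components $E_\sigma$, $\sigma\in\Gamma$, of the normal crossing divisor
$\D=\pi^{-1}(0)$ are the vertices of the {\it dual graph\/}; its edges
are the double points of $\D$. This graph is a tree. One writes
$\delta\le\sigma$ if $E_\delta$ appears in the smallest modification in
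which $E_\sigma$ appears. A {\it combinatorial equivalence\/} of two
modifications is an isomorphism of their dual graphs which respects this
partial order. For $f\in\OO:=\OO_{\C^2,0}$, the order of vanishing of
$f\circ\pi$ along $E_\sigma$ is denoted by $v_\sigma(f)$; the functions
$v_\sigma$ are the {\it divisorial valuations}. If $p\in E_\sigma$ is a
smooth point of $\D$, a smooth curve germ transversal to $E_\sigma$ at
$p$ is the strict transform of an irreducible curve in $(\C^2,0)$. A
reduced equation $g\in\OO$ of this curve will be called a
{\it curvette at\/} $p$.

Let $v_1,\ldots,v_r$ be distinct divisorial valuations. Their
{\it minimal resolution\/} $\Y\to(\C^2,0)$ is the smallest modification
which has components $F_1,\ldots,F_r$ defining them. For
$\uu=(u_1,\ldots,u_r)\in\Z^r$ put
$$
J(\uu)=\{f\in\OO:\ v_i(f)\ge u_i\ \mbox{ for all } i\},\qquad
h(\uu)=\dim\OO/J(\uu).
$$
The number $h(\uu)$ is finite, since $J(\uu)$ contains a power of the
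maximal ideal. For $I\subset\{1,\ldots,r\}$ let $\1_I$ be the vector with
ones at the places from $I$ and zeros elsewhere, and let
$\1=(1,\ldots,1)$. The {\it Poincar\'e series\/} of $v_1,\ldots,v_r$ is
the unique $P=\sum c(\uu)\,\ut^{\,\uu}\in\Z[[t_1,\ldots,t_r]]$ such that
\begin{equation}\label{def}
(t_1\cdots t_r-1)\,P=\prod_{i=1}^r(t_i-1)\cdot
\sum_{\uu\in\Z^r}\dim\bigl(J(\uu)/J(\uu+\1)\bigr)\,\ut^{\,\uu}.
\end{equation}

\begin{theorem}\label{main}
If two collections $v_1,\ldots,v_r$ and $v'_1,\ldots,v'_r$ of divisorial
valuations on $\OO_{\C^2,0}$ have the same Poincar\'e series, then their
minimal resolutions are combinatorially equivalent. The equivalence can
be chosen to preserve the self-intersection numbers and to send the
vertex of $v_i$ to the vertex of $v'_i$ for every $i$.
\end{theorem}

\begin{proof}
For any modification the intersection matrix $(E_\sigma\circ E_\delta)$
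is negative definite (see, e.g., \cite[Ch.~IV]{laufer}). Put
$(m_{\sigma\delta})=-(E_\sigma\circ E_\delta)^{-1}$. For $f\ne0$, let
$n_\delta(f)\ge0$ be the intersection number of $E_\delta$ with the
strict transform of the divisor of $f$. The divisor of $f\circ\pi$ has
zero intersection with every $E_\delta$, and hence
$$
v_\sigma(f)=\sum_{\delta\in\Gamma}m_{\sigma\delta}\,n_\delta(f).
$$
In particular $m_{\sigma\delta}$ is the value of $v_\sigma$ on a curvette
at a point of $E_\delta$, so it is a positive integer. It follows that
\begin{equation}\label{threshold}
v_\sigma(f)\ge m_{\sigma\sigma}\quad
\mbox{if the strict transform of $\{f=0\}$ meets $E_\sigma$},
\end{equation}
with equality for curvettes at points of $E_\sigma$. Applied to $\Y$, the
same formula gives a constant $K>0$ (the largest entry of the matrix)
such that $v_j(f)\le Kv_i(f)$ for all $i$, $j$ and $f$.

\medskip

We first extract from $P$ the information to be used. Put
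$H=\sum_{\uu\in\Z^r}h(\uu)\,\ut^{\,\uu}$. The sum in (\ref{def}) equals
$((t_1\cdots t_r)^{-1}-1)H$, so the right-hand side of (\ref{def}) is
$(t_1\cdots t_r-1)$ times $-H\prod_i(1-t_i^{-1})$. The last expression is
a power series, because $h(\uu)$ does not depend on $u_i$ as long as
$u_i\le0$. Therefore it equals $P$, that is,
\begin{equation}\label{coef}
c(\uu)=\sum_{I\subset\{1,\ldots,r\}}(-1)^{\#I+1}\,h(\uu+\1_I).
\end{equation}
Let $r\ge2$, and fix $\uu\in\Z^{r-1}$ and $b\in\Z$. Summing (\ref{coef})
over the last coordinate, we get
$$
\sum_{k=b}^{N-1}c(\uu,k)=\sum_{I\subset\{1,\ldots,r-1\}}(-1)^{\#I+1}
\bigl(h(\uu+\1_I,\,b)-h(\uu+\1_I,\,N)\bigr).
$$
For large $N$, the condition $v_r(f)\ge N$ implies
$v_i(f)\ge N/K\ge u_i+1$ for all $i<r$. Then $h(\uu+\1_I,N)$ does not
depend on $I$, and these terms cancel. Thus
\begin{equation}\label{tail}
\sum_{k\ge b}c(\uu,k)=
\sum_{I\subset\{1,\ldots,r-1\}}(-1)^{\#I+1}\,h(\uu+\1_I,\,b),
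\end{equation}
with only finitely many nonzero terms on the left.

For $b=0$, (\ref{tail}) is the {\it projection formula\/}:
$P(t_1,\ldots,t_{r-1},1)$ is the Poincar\'e series of
$v_1,\ldots,v_{r-1}$. Hence $P$ determines the series of every
subcollection. For one valuation, (\ref{coef}) reads
$c(u)=\dim J(u)/J(u+1)$. For two valuations, the right-hand side of
(\ref{tail}) is $\dim J(u,b)/J(u+1,b)$. Consequently $P$ determines:
\begin{itemize}
\item[(A)] the numbers
$d_i(u)=\dim\bigl(\{f:v_i(f)\ge u\}/\{f:v_i(f)>u\}\bigr)$, and so the set
$S_i=\{u:d_i(u)>0\}$ of values of $v_i$ on $\OO\setminus\{0\}$;
\item[(B)] for $i\ne j$ and any integers $u$, $b$, whether there is
$f\in\OO$ with $v_i(f)=u$ and $v_j(f)\ge b$.
\end{itemize}

Now we reconstruct $\Y$ from (A) and (B). Let $\pi:(\X,\D)\to(\C^2,0)$ be
a modification through which the minimal resolution factors, by a map
$\rho:\Y\to\X$. The {\it centre\/} $Z_i=\rho(F_i)$ of $v_i$ is either a
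point or a component $E_\sigma$; in the second case $v_i=v_\sigma$. If
$Z_i$ is a point $p$, the order of vanishing along $F_i$ extends $v_i$ to
a valuation on $\OO_{\X,p}$, which is positive exactly on the maximal
ideal. Let $e_i(p)$ be its least positive value. Thus
$e_i(p)=\min\{v_i(y),v_i(z)\}$ for any local coordinates $y$, $z$ at $p$.
For points $p\ne Z_i$ we put $e_i(p)=0$. Let $a_{i\sigma}$ be the
multiplicity of $F_i$ in the divisor $\rho^*E_\sigma$. It is positive if
and only if $Z_i\subset E_\sigma$.

By the {\it diagram\/} of $\X$ we mean its dual graph with the partial
order, the self-intersection numbers and the numbers $a_{i\sigma}$. The
diagram determines the matrix $(m_{\sigma\delta})$. We begin with the
blow-up of the origin. Its diagram is known: there is one vertex
$\sigma$, with self-intersection $-1$, and $a_{i\sigma}$ is the least
positive element of $S_i$.

Suppose that some centre $Z_i$ is a point $p$. A proper bimeromorphic map
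of smooth surfaces which contracts a curve to $p$ factors through the
blow-up of $p$ (see, e.g., \cite[Ch.~V]{laufer}), so we can replace $\X$
by this blow-up. The diagram changes as follows. There is a new vertex
$\nu$, with self-intersection $-1$. It is joined to the one or two
vertices $\sigma$ with $p\in E_\sigma$; if there are two, the edge
between them disappears. The self-intersections of these vertices drop by
one. The vertices smaller than $\nu$ are these vertices and those smaller
than one of them. Finally, the ideal of $p$ pulls back to the ideal of
$E_\nu$, and a component through $p$ pulls back to its strict transform
plus $E_\nu$. Hence, for every $j$,
$$
a_{j\nu}=e_j(p),\qquad
a_{j\sigma}\ \mbox{ is replaced by }\ a_{j\sigma}-e_j(p)\
\mbox{ if }\ p\in E_\sigma,
$$
and the other $a_{j\sigma}$ do not change. Since $\Y$ has finitely many
exceptional components, after finitely many such steps all the centres
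are curves. Then $\X=\Y$ by minimality, and $F_i$ is the only component
$E_\sigma$ with $a_{i\sigma}>0$.

It is therefore enough to show that the diagram of $\X$, together with
(A) and (B), determines which centres $Z_i$ are points and, for each such
point $p$, the numbers $e_1(p),\ldots,e_r(p)$. Indeed, the components
through $p=Z_i$ are those with $a_{i\sigma}>0$. So, if we always blow up
the point $Z_i$ with the least index $i$, two collections with the same
Poincar\'e series will have the same diagram after each step and will
reach their minimal resolutions at the same time.

If $a_{i\sigma}>0$ and $a_{i\delta}>0$ for two vertices
$\sigma\ne\delta$, then $Z_i$ is the point $p=E_\sigma\cap E_\delta$.
Local equations of the two components are coordinates at $p$, so
$e_j(p)=\min\{a_{j\sigma},a_{j\delta}\}$ for all $j$ (both sides vanish
if $Z_j\ne p$). Otherwise $a_{i\sigma}>0$ for exactly one $\sigma$, and
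$Z_i$ is either $E_\sigma$ or a point of $E_\sigma$ which is smooth on
$\D$. A valuation $v_j$ can have the same centre only if $\sigma$ is also
the only vertex with $a_{j\sigma}>0$. This case is settled by the
following lemma, whose first two parts refer only to (A) and whose third
part refers only to (B).

\begin{lemma}\label{key}
Suppose that $E_\sigma$ is the only component of $\D$ containing $Z_i$.
Put $m=m_{\sigma\sigma}$ and $a=a_{i\sigma}$.
\begin{itemize}
\item[\rm 1)] The centre $Z_i$ is a point if and only if $d_i(am)\le1$.
\item[\rm 2)] If $Z_i$ is a point $p$, then the least element of $S_i$
greater than $am$ is $am+e_i(p)$.
\item[\rm 3)] Let $Z_i$ and $Z_j$ both be points of $E_\sigma$ smooth on
$\D$. They are different if and only if there is $f\in\OO$ with
$v_i(f)=am$ and $v_j(f)>a_{j\sigma}m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in E_\sigma$ be a smooth point of $\D$ and let $z$ be a local
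equation of $E_\sigma$ at $p$. For $f\in\OO\setminus\{0\}$ write
$f\circ\pi=z^{v_\sigma(f)}\w f$, so that $\w f$ is a local equation of
the strict transform. If $Z_i=p$, then
$v_i(f)=a\,v_\sigma(f)+v_i(\w f)$, and (\ref{threshold}) gives
\begin{equation}\label{alt}
\begin{array}{ll}
v_i(f)=a\,v_\sigma(f) &\mbox{if }\ \w f(p)\ne0,\\[2pt]
v_i(f)\ge am+e_i(p) &\mbox{if }\ \w f(p)=0.
\end{array}
\end{equation}
In particular, in this case
\begin{equation}\label{exact}
v_i(f)=am\quad\Longleftrightarrow\quad
v_\sigma(f)=m\ \mbox{ and }\ \w f(p)\ne0.
\end{equation}

1) Let $Z_i=p$ and $v_i(f)=v_i(g)=am$. By (\ref{exact}) we can put
$\lambda=\w f(p)/\w g(p)$, and
$(f-\lambda g)\circ\pi=z^m(\w f-\lambda\w g)$. The last factor vanishes
at $p$, so $v_i(f-\lambda g)>am$. Hence $d_i(am)\le1$.

Let $Z_i=E_\sigma$, so that $v_i=v_\sigma$ and $a=1$. Take a curvette $f$
at $p$ and a curvette $g$ at another point of $E_\sigma$. Both have value
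$m$. The restrictions of $\w f$ and $\w g$ to the germ $(E_\sigma,p)$ are
nonzero, and only the first one vanishes at $p$, so they are linearly
independent. Hence every nontrivial linear combination of $f$ and $g$ has
value $m$, and $d_i(m)\ge2$.

2) By (\ref{alt}), an element of $S_i$ less than $am+e_i(p)$ is a
multiple of $a$. Since $e_i(p)\le v_i(z)=a$, it does not exceed $am$. It
remains to see that $am+e_i(p)\in S_i$. Complete $z$ to local coordinates
$y$, $z$ at $p$. Replacing $y$ by $y+z$ if $v_i(y)>v_i(z)$, we may assume
that $v_i(y)=e_i(p)$. Then the curvette with the strict transform
$\{y=0\}$ has value $am+e_i(p)$.

3) If $Z_i=Z_j$ and $v_i(f)=am$, then (\ref{exact}), applied to $v_i$ and
then to $v_j$, gives $v_j(f)=a_{j\sigma}m$. If $Z_i\ne Z_j$, let $f$ be a
curvette at $Z_j$. Then $v_i(f)=am$ by (\ref{exact}), and
$v_j(f)>a_{j\sigma}m$ by (\ref{alt}) applied to $v_j$.
\end{proof}

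The proof of Theorem~\ref{main} is complete.
\end{proof}

\begin{remark}
The inequality $v_j\le Kv_i$, on which (\ref{tail}) rests, fails when
$v_j$ is the order of a function on a branch of a curve. For this reason
the argument does not cover Yamamoto's theorem, of which \cite{FAOM}
contains a separate proof. For collections which mix branches and
divisors the statement is false, by an example in \cite{FAOM}.
\end{remark}

\begin{remark}
To illustrate the procedure, let $v_1$ be the monomial valuation with
$v_1(x)=2$, $v_1(y)=3$, and let $v_2$ be the monomial valuation with the
weights $(1,2)$ or $(2,1)$. The Poincar\'e series are, respectively,
$$
\frac1{(1-t_1^2t_2)(1-t_1^3t_2^2)}\qquad\mbox{and}\qquad
\frac1{(1-t_1^2t_2^2)(1-t_1^3t_2)}\,.
$$
In both cases the series of $v_1$ is $1+t^2+t^3+t^4+t^5+2t^6+\ldots$ and
that of $v_2$ is $1+t+2t^2+\ldots$\,. The blow-up of the origin gives a
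component $E_\alpha$ with $m_{\alpha\alpha}=1$, $a_{1\alpha}=2$,
$a_{2\alpha}=1$. By Lemma~\ref{key}, both centres are points, and
$e_1(Z_1)=3-2=1$, $e_2(Z_2)=2-1=1$. The only term of degree $2$ in $t_1$
is $t_1^2t_2$ in the first series and $t_1^2t_2^2$ in the second one. So
the centres coincide in the first case and differ in the second. In the
first case the next component $E_\beta$ has $m_{\beta\beta}=2$, and
$v_2=v_\beta$ because $d_2(2)=2$. At this stage
$a_{1\alpha}=a_{1\beta}=1$, so the point $E_\alpha\cap E_\beta$ is blown
up. The new component $E_\gamma$ has $m_{\gamma\gamma}=6$, and
$v_1=v_\gamma$ because $d_1(6)=2$. The results in the two cases are shown
in Figure~\ref{fig1}.
\end{remark}

\begin{figure}[h]
\centering
\unitlength=1mm
\begin{picture}(110,14)(0,0)
\thicklines
\put(5,7){\line(1,0){30}}
\put(60,7){\line(1,0){45}}
\thinlines
\put(5,7){\circle*{1}} \put(20,7){\circle*{1}} \put(35,7){\circle*{1}}
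\put(20,7){\circle{2.4}} \put(35,7){\circle{2.4}}
\put(4,1){$\alpha$} \put(19,1){$\gamma$} \put(34,1){$\beta$}
\put(18.5,10){$v_1$} \put(33.5,10){$v_2$}
\put(60,7){\circle*{1}} \put(75,7){\circle*{1}}
\put(90,7){\circle*{1}} \put(105,7){\circle*{1}}
\put(60,7){\circle{2.4}} \put(90,7){\circle{2.4}}
\put(74,1){$\alpha$} \put(89,1){$\gamma$} \put(104,1){$\beta$}
\put(58.5,10){$v_2$} \put(88.5,10){$v_1$}
\end{picture}
\caption{The dual graphs recovered from the two series.}
\label{fig1}
\end{figure}

\end{document}
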